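# A counting proof of the Jost–Mulas theorem on the largest eigenvalue of a chemical hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Mulas state that the largest Laplace eigenvalue of a chemical hypergraph is at most that of a bipartite hypergraph with the same numbers of inputs and outputs in each hyperedge, with equality exactly in the bipartite case. We prove this by counting the terms in one row of the eigenvalue equation. The proof uses no min–max principle, no quadratic inequality and no Perron–Frobenius theory. The equality clause needs a connectedness hypothesis that the original statement omits. The same count determines exactly the hypergraphs for which the clause fails without it.

## 1. The theorem

A *chemical hypergraph* $\Gamma=(V,H)$ has a finite vertex set $V$ and a finite family $H$ of hyperedges. Each hyperedge $h$ consists of a set of *inputs* and a set of *outputs*, and we write $v\in h$ if $v$ is either. A vertex that is both is a *catalyst* of $h$. Let $h^\circ$ be the set of non-catalysts in $h$.

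The degree $d(v)$ is the number of hyperedges containing $v$, including those where it is a catalyst. It is assumed positive. We allow repeated hyperedges and empty input or output sets, because deleting catalysts can produce them.

Put $\sigma_{vh}=1$ if $v$ is only an input of $h$, $\sigma_{vh}=-1$ if it is only an output, and $\sigma_{vh}=0$ otherwise. The Laplace operator of [1] is

$$
Lf(v)=\frac1{d(v)}\sum_{h\ni v}\ \sum_{u\in h^\circ}\sigma_{vh}\,\sigma_{uh}\,f(u).
$$

In matrix form, $L=D^{-1}\sigma\sigma^{\mathsf T}$ with $D=\operatorname{diag}(d(v))$. This is similar to a positive semidefinite matrix, so its eigenvalues are real and nonnegative. Let $\mu(\Gamma)$ be the largest.

We use three further notions.

- $\Gamma$ is *bipartite* if $V$ splits into two classes so that every hyperedge has its inputs in one class and its outputs in the other. Equivalently, there are no catalysts, and some $s:V\to\{\pm1\}$ makes $\sigma_{uh}s(u)$ constant on each hyperedge $h$.
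- Two hypergraphs have the same *type* if their hyperedges correspond bijectively, with the same numbers of inputs and of outputs, catalysts not counted.
- Two vertices are *neighbours* if they lie in a common $h^\circ$. We call $\Gamma$ *connected* if any two vertices are joined by a chain of neighbours. Without catalysts this is the usual notion.

Let $r=\max_h|h^\circ|$, which depends only on the type. The trace of $L$ is $\sum_{v,h}\sigma_{vh}^2/d(v)$, so $\mu(\Gamma)=0$ exactly when $r=0$. This is the characterization in [1] of the minimum of $\mu$. From now on we assume $r\ge1$.

**Theorem 1** (Jost–Mulas [1, §6.1.1]). *For every chemical hypergraph $\Gamma$ there is a bipartite hypergraph $\Gamma'$ of the same type such that*

$$\mu(\Gamma)\le\mu(\Gamma')$$

*and such that, when $\Gamma$ is connected, equality holds if and only if $\Gamma$ is bipartite.*

The statement in [1] has no connectedness hypothesis, and its equality clause is false in that generality. Section 4 proves that clause for every hypergraph for which it is true, connected or not.

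## 2. Previous proofs and what is new

Three earlier arguments are relevant.

1. **Jost and Mulas [1]** use the min–max principle and the triangle inequality to bound $\mu(\Gamma)$ by the maximum $\nu(\Gamma)$ of a signless Rayleigh quotient. They do not construct $\Gamma'$, and their equality argument does not address zeros of the eigenfunction. The first omission matters: $\nu(\Gamma)$ need not be the largest eigenvalue of any bipartite hypergraph of the right type (Example 3). Section 5 completes this route.

2. **Reff [2]** and **Mulas and Reff [3]** prove signless comparisons by the same method, for linear oriented hypergraphs and complex unit hypergraphs respectively. **Wang, Wang and Fan [4]** settle the equality case for the unnormalized Laplacian, using the equality case of the Perron–Frobenius comparison theorem.

3. **Mulas [5]** proves that $\mu(\Gamma)\le r$ for connected hypergraphs without catalysts, with equality exactly when $\Gamma$ is bipartite and all hyperedges have size $r$. An extension to real coefficients is in [6]. This is the simplest earlier argument I know from which Theorem 1, without catalysts, can be deduced. It starts from the Rayleigh quotient, applies the triangle inequality, expands a square, applies $2ab\le a^2+b^2$, exchanges two sums and bounds the hyperedge sizes. It then combines three equality conditions.

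**What is new.** The proof below replaces that chain by one linear equation and one count. The bound, the absence of zeros, the absence of catalysts and the bipartition are all read off from this count. The comparison hypergraph is explicit: it consists of the hyperedges of $\Gamma$, made disjoint. We also determine all exceptions to the original statement.

The technique is classical. Looking at a largest coordinate of an eigenvector is Gershgorin's argument, and propagating equality by connectedness is as in Taussky [7]. Largest-coordinate bounds for other hypergraph matrices appear in [2, 3]. The bound $\mu\le r$ itself is due to Mulas [5].

## 3. Proof of Theorem 1

If $\Gamma$ is bipartite, take $\Gamma'=\Gamma$.

Otherwise, delete the catalysts and give each hyperedge its own copies of its vertices. The resulting $\Gamma'$ has the type of $\Gamma$. It is bipartite, with all inputs in one class and all outputs in the other. If $h$ is one of its hyperedges of size $r$, then $u\mapsto\sigma_{uh}$ is an eigenfunction with eigenvalue $r$, so $\mu(\Gamma')\ge r$. It therefore suffices to prove the following claim about $\mu=\mu(\Gamma)$.

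> *Always $\mu\le r$. If $\Gamma$ is connected and $\mu=r$, then $\Gamma$ is bipartite.*

Let $Lf=\mu f$ with $f$ real and $\max|f|=1$. At any vertex $v$ with $|f(v)|=1$, multiply the eigenvalue equation by $d(v)f(v)$:

$$
\mu\,d(v)=\sum_{h\ni v}\ \sum_{u\in h^\circ}\bigl(\sigma_{vh}f(v)\bigr)\bigl(\sigma_{uh}f(u)\bigr).
$$

**There are at most $r\,d(v)$ terms, and each is at most $1$.** Hence $\mu\le r$.

If $\mu=r$, there are exactly $r\,d(v)$ terms and each equals $1$. So every $h\ni v$ satisfies

$$
|h^\circ|=r,\qquad \sigma_{uh}f(u)=\sigma_{vh}f(v)=\pm1\quad\text{for all }u\in h^\circ. \tag{$*$}
$$

Thus $v$ is never a catalyst, and $|f|=1$ at all its neighbours. If $\Gamma$ is connected, it follows that $|f|=1$ everywhere, so $(*)$ holds at every vertex. Then there are no catalysts, and $s=f$ is a bipartition. $\qquad\blacksquare$

This is the whole proof. The remaining sections show that nothing in the original statement or argument has been lost.

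## 4. The exact scope of the statement

### Dropping connectedness

Call a nonempty set $S\subseteq V$ *tight* if there is $s:S\to\{\pm1\}$ such that every hyperedge $h$ meeting $S$ satisfies

$$
h\cap S=h^\circ,\qquad |h^\circ|=r,\qquad \sigma_{uh}s(u)\text{ is constant on }h^\circ .
$$

Without catalysts, a tight set is a union of bipartite components all of whose hyperedges have size $r$.

**Proposition 2.** *For any $\Gamma$, we have $\mu(\Gamma)=r$ if and only if $\Gamma$ has a tight set. Consequently, the statement of Theorem 1 without the connectedness hypothesis holds for $\Gamma$ if and only if $\Gamma$ is bipartite or has no tight set.*

*Proof.* If $\mu(\Gamma)=r$, then $(*)$ says that $S=\{v:|f(v)|=1\}$ is tight, with $s=f|_S$.

Conversely, let $S$ be tight and extend $s$ by zero to a function $f$ on $V$. If $v\in S$, each hyperedge containing $v$ contributes $rf(v)$ to $d(v)Lf(v)$. If $v\notin S$, every hyperedge with $v\in h^\circ$ misses $S$, so $Lf(v)=0$. Hence $Lf=rf$, and $\mu(\Gamma)=r$.

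By Section 3, the largest value of $\mu(\Gamma')$ over bipartite $\Gamma'$ of the type of $\Gamma$ is $r$. So a non-bipartite $\Gamma$ admits the required strict inequality exactly when $\mu(\Gamma)<r$. $\qquad\blacksquare$

Two small exceptions are the disjoint union of an edge and a triangle, and the single reaction $A+C\to B+C$. Neither is bipartite, and both have $\mu=r=2$. The second shows why connectedness must disregard catalysts.

### The choice of $\Gamma'$

With catalysts left out of the numerator, the bound used in the proof in [1] is

$$
\nu(\Gamma)=\max_{f\ne0}Q(f),\qquad
Q(f)=\frac{\sum_h\bigl(\sum_{u\in h^\circ}f(u)\bigr)^2}{\sum_v d(v)f(v)^2}.
$$

It is the largest eigenvalue of $D^{-1}|\sigma||\sigma|^{\mathsf T}$, where absolute values are taken entrywise.

**Example 3.** Consider the type with two hyperedges, one having four inputs and one output, the other two inputs and two outputs. In a bipartite hypergraph of this type, the hyperedges share $t\le 2+1=3$ vertices, and each $t\in\{0,1,2,3\}$ occurs. The nonzero eigenvalues of $L$ are those of

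$$
\sigma^{\mathsf T}D^{-1}\sigma=
\begin{pmatrix}5-t/2&\pm t/2\\ \pm t/2&4-t/2\end{pmatrix}.
$$

The largest is $F(t)=\tfrac12\bigl(9-t+\sqrt{1+t^2}\bigr)$, which is strictly decreasing in $t$.

The cases $t=1$ and $t=2$ are connected and bipartite, with different largest eigenvalues. So Theorem 1 cannot hold for every bipartite $\Gamma'$ of the given type, or for a $\Gamma'$ that depends only on the type.

Now let $\Gamma$ have the hyperedges $(\{1,2,3,4\},\{5\})$ and $(\{1,2\},\{3,4\})$. The same computation with $|\sigma|$ gives $\nu(\Gamma)=F(4)$, which is not $\mu(\Gamma')$ for any bipartite $\Gamma'$ of this type. Every such $\Gamma'$ also has at least six vertices, so one cannot require $\Gamma'$ to have the vertex set of $\Gamma$.

## 5. Complement: the original route, completed

This section is not needed for Theorem 1. It proves the intermediate signless bound of [1] with its equality case, by the standard argument (compare [1–4]), and supplies the missing step from $\nu(\Gamma)$ to a bipartite hypergraph. It also shows that $\Gamma'$ can be chosen by a single rule, with at most $2|V|$ vertices.

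Reversing a hyperedge, that is, exchanging its inputs and outputs, does not change $L$. Construct $\Gamma^\pm$ as follows.

1. Delete the catalysts and reverse some of the hyperedges.
2. Replace each input $v$ by $v^+$ and each output $v$ by $v^-$, keeping only the copies that occur.
3. Undo the reversals.

Choose the reversals so that the number of vertices is as small as possible. Then $\Gamma^\pm$ is bipartite and has the type of $\Gamma$. If $\Gamma$ is bipartite, one copy of each vertex suffices, so $\Gamma^\pm\cong\Gamma$.

**Proposition 4.** *We have $\mu(\Gamma)\le\nu(\Gamma)\le\mu(\Gamma^\pm)$. If $\Gamma$ is connected, then:*

*(a) $\mu(\Gamma)=\nu(\Gamma)$ if and only if $\Gamma$ is bipartite after deleting the catalysts from its hyperedges;*

*(b) $\mu(\Gamma)=\mu(\Gamma^\pm)$ if and only if $\Gamma$ is bipartite.*

*Proof.* We use Rayleigh's principle: for symmetric $K$, the maximum of $f^{\mathsf T}Kf/f^{\mathsf T}Df$ is the largest eigenvalue of $D^{-1}K$, and the maximizers are exactly the corresponding eigenvectors. Thus $\mu(\Gamma)$ is the maximum of

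$$
R(f)=\frac{\sum_h\bigl(\sum_{u\in h^\circ}\sigma_{uh}f(u)\bigr)^2}{\sum_v d(v)f(v)^2}.
$$

The triangle inequality gives $R(f)\le Q(|f|)$, so $\mu(\Gamma)\le\nu(\Gamma)$.

Let $p$ maximize $Q$, and put $g(v^\pm)=\pm p(v)$. The Rayleigh quotient of $g$ on $\Gamma^\pm$ has the same numerator as $Q(p)$, and this numerator is positive because $r\ge1$. Its denominator is $\sum_h\sum_{v\in h^\circ}p(v)^2\le\sum_v d(v)p(v)^2$. Hence $\nu(\Gamma)\le\mu(\Gamma^\pm)$, and the inequality is strict if $p$ is nonzero at some catalyst.

(a) Suppose $\mu(\Gamma)=\nu(\Gamma)$, and let $f$ maximize $R$. Then $p=|f|$ maximizes $Q$, so

$$
\nu(\Gamma)\,d(v)\,p(v)=\sum_{h:\,v\in h^\circ}\ \sum_{u\in h^\circ}p(u)\qquad(v\in V).
$$

A zero of $p$ would spread to its neighbours and hence to all of $V$. So $f$ has no zeros. The equality $R(f)=Q(|f|)$ now forces $\sigma_{uh}\operatorname{sgn}f(u)$ to be constant on each $h^\circ$, which gives the bipartition. Conversely, if $s$ is such a bipartition, then $R(sf)=Q(f)$ for all $f\neq0$, so the two maxima agree.

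(b) If $\mu(\Gamma)=\mu(\Gamma^\pm)$, both inequalities are equalities. The proof of (a) gives a maximizer $p$ without zeros, so $\Gamma$ has no catalysts. By (a), it is bipartite. The converse holds because then $\Gamma^\pm\cong\Gamma$. $\qquad\blacksquare$

## References

[1] J. Jost and R. Mulas, *Hypergraph Laplace operators for chemical reaction networks*, Adv. Math. 351 (2019), 870–896. arXiv:1804.01474.

[2] N. Reff, *Spectral properties of oriented hypergraphs*, Electron. J. Linear Algebra 27 (2014), 373–391. arXiv:1506.05054.

[3] R. Mulas and N. Reff, *Spectra of complex unit hypergraphs*, arXiv:2011.10458.

[4] Y. Wang, L. Wang and Y.-Z. Fan, *A spectral method to incidence balance of oriented hypergraphs and induced signed hypergraphs*, arXiv:2005.05792.

[5] R. Mulas, *Sharp bounds for the largest eigenvalue*, Math. Notes 109 (2021), 102–109. arXiv:2004.02154.

[6] J. Jost and R. Mulas, *Normalized Laplace operators for hypergraphs with real coefficients*, arXiv:2010.10100.

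[7] O. Taussky, *A recurring theorem on determinants*, Amer. Math. Monthly 56 (1949), 672–676.
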